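\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Higher-Spin Charges and Lax Integrability\\ in Deformed Principal Chiral Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Auxiliary field sigma models deform the Principal Chiral Model by an arbitrary interaction function, while keeping its Lax matrix, Maillet bracket and monodromy. We determine which of them also keep local higher-spin charges. The result holds for every compact simple Lie algebra, for interactions and currents that have a power series expansion around the vacuum, and with no bound on the number of derivatives in the currents. A model has a higher-spin charge of each chirality if and only if it is a Smirnov--Zamolodchikov deformation. Outside the $T\bar T$ family, one such charge determines all the others of its chirality, and all these charges are in involution. In every rank above one there are therefore strongly integrable relativistic models with no higher-spin charge at all. For $\mathfrak{su}(N)$ and $N,n\geq3$, the interaction $\Tr(v_+^n)\Tr(v_-^n)$ is of this kind unless $(N,n)=(3,4)$ or $(4,3)$. The second exception belongs to a Pfaffian family, for which we give an infinite tower of polynomial currents.
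\end{abstract}

\tableofcontents

\section{Introduction}

Two properties are commonly taken as the mark of an integrable field theory in two dimensions. One is a flat Lax connection whose spatial component has a Sklyanin or Maillet bracket. Following Driezen's lecture notes \cite{Driezen}, we call this \emph{strong integrability}. The other is the existence of local conserved charges of higher Lorentz spin, on which the argument for factorised scattering rests \cite{Parke}. The Principal Chiral Model (PCM) has both properties. Their relation is left open in \cite{Driezen}, where it is pointed out that the place of the higher-spin charges in the monodromy is not understood.

The auxiliary field sigma models of \cite{FS,BFST} allow one to test this relation. They depend on an interaction function $E$. All of them have the same Lax matrix as the PCM, as a function on phase space, and all are strongly integrable. The problem of finding their local higher-spin currents for generic $E$ was posed in \cite{BFGT}.

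We show that such currents do not exist in general, and we identify the models in which they do. Our main result, Theorem \ref{t:main}, says that a model has a higher-spin charge of each chirality exactly when it arises from the PCM by Smirnov--Zamolodchikov (SZ) flows \cite{SZ}. For parity-invariant interactions, which include the power series interactions of \cite{FS,BFST}, one charge is enough. The theorem also gives the full set of charges of non-zero spin in these models. It follows that strong integrability does not imply the existence of a single local higher-spin charge that is regular at the vacuum. The simplest counterexample is the $\mathfrak{su}(3)$ model with $E=\lambda\Tr(v_+^3)\Tr(v_-^3)$.

\medskip
The paper is organised as follows. Section \ref{s:models} recalls the models, defines their local charges and writes the SZ deformations in a convenient form. In section \ref{s:cartan} we reduce the problem to a Cartan subalgebra. There we prove the main technical result, Proposition \ref{p:rigid}: a polynomial charge that commutes with a higher Weyl invariant cannot contain derivatives. Section \ref{s:class} contains the classification and the proof of involution, and section \ref{s:examples} treats examples. We comment on the limits of the result in section \ref{s:concl}.

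\medskip
\noindent\textit{Literature.} Commuting local charges of the PCM were constructed in \cite{EHMM}, and those of a large class of models with a twist function in \cite{LMV}. The closest earlier work is \cite{BFGT}. It constructs higher-spin currents for a single deformed boson, for interactions depending only on the quadratic invariants, and perturbatively along an SZ flow of the $\mathfrak{su}(3)$ model. The single boson was also studied in \cite{RS}. More recent work establishes the Yangian symmetry of auxiliary field models \cite{Yangian}, extends them to other seed theories \cite{lambda,Emodel}, and gives a metric formulation of the stress-tensor sector \cite{metric}. We are not aware of an earlier classification of their higher-spin charges, or of a non-existence result.

That SZ flows preserve commuting charges is known \cite{SZ,LM}; the new direction of our theorem is the converse. Section \ref{s:SZ} adapts the idea of field-dependent coordinates \cite{DGM,CNT}. We also use the loop algebra of Dolan \cite{Dolan}, the symbolic method of Gelfand and Dickey \cite{GD}, the geometry of Codazzi tensors \cite[Ch.~16]{Besse}, and generating functions of a kind familiar from hydrodynamic systems \cite{Pavlov}.

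\section{Auxiliary field deformations of the Principal Chiral Model}\label{s:models}

\subsection{Recap on the action and the Lax connection}

Let $G$ be a compact connected Lie group with simple Lie algebra $\g$ of rank $r$, and let $\langle\cdot,\cdot\rangle$ be a positive invariant form. We fix a Cartan subalgebra $\tf$ with Weyl group $W$. Let $I=\bigoplus_{n\geq2}I_n$ be the invariant polynomials on $\g$ without constant term, graded by degree. The space $I_2$ is spanned by $T(X)=\frac12\langle X,X\rangle$.

We use the following standard facts. Restriction to $\tf$ identifies invariant polynomials on $\g$ with $W$-invariant polynomials on $\tf$ (Chevalley's theorem). The gradients $\nabla K(X)$, $K\in I$, commute with $X$ and with each other. They lie in $\tf$ when $X\in\tf$, and span $\tf$ when $X$ is moreover regular.

Let $\sigma^\pm=\tau\pm\sigma$ and $L=g^{-1}\dd g$. Up to normalisation, the Lagrangian of \cite{FS,BFST,BFGT} is
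\begin{equation}\label{eq:action}
\tfrac12\langle L_+,L_-\rangle-\langle L_+-u,L_--v\rangle-E(u,v),
\qquad E=\sum_{n\geq2}E_n,\quad E_n\in I_n\otimes I_n .
\end{equation}
The auxiliary fields $u,v\in\g$ are called $-v_+,-v_-$ in those references. Lorentz invariance requires equal degrees in $u$ and $v$, and we call $E_n$ the term of degree $n$. The series may be formal. We say that $E$ is \emph{parity invariant} if $E(u,v)=E(v,u)$. This holds for every series in the usual variables $\nu_n=\Tr(u^n)\Tr(v^n)$.

The equations of motion of $u$ and $v$ say that $L=A+B$, where
\begin{equation}\label{eq:AB}
A=u\,\dd\sigma^++\nabla_uE\,\dd\sigma^-,\qquad B=\nabla_vE\,\dd\sigma^++v\,\dd\sigma^- .
\end{equation}
Note that $[A_+,A_-]=[B_+,B_-]=0$. The equation of motion of $g$ is $\dd(A-B)=0$. Together with the Maurer--Cartan identity it gives
\begin{equation}\label{eq:dA}
\dd A=\dd B=-\tfrac12F\,\dd\sigma^+\wedge\dd\sigma^-,\qquad F=[A_+,B_-]+[B_+,A_-],
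\end{equation}
or in components
\begin{equation}\label{eq:eom}
\partial_-u=\partial_+\nabla_uE+\tfrac12F,\qquad \partial_+v=\partial_-\nabla_vE-\tfrac12F .
\end{equation}
For $E=0$ these are the equations of the PCM, with $u=L_+$ and $v=L_-$.

Equations \eqref{eq:dA} express the flatness of
\begin{equation}\label{eq:lax}
\mathcal L(z)=\frac{A}{1-z}+\frac{B}{1+z},\qquad
\mathcal L_\sigma(z)=\frac{L_\sigma+z\Pi}{1-z^2},\qquad \Pi=A_\sigma-B_\sigma .
\end{equation}
Up to a fixed factor, $\Pi$ is the derivative of \eqref{eq:action} with respect to $L_\tau$. It is therefore the canonical momentum, and $(\Pi,L_\sigma)$ obey the same current algebra as $(L_\tau,L_\sigma)$ do in the PCM. So the Lax matrix, its Maillet bracket and its monodromy do not depend on $E$ \cite{FS,BFST}.

\subsection{Local charges and their chiral parts}\label{s:local}

Let $\cA$ be the ring of formal power series in the components of $\partial_+^ku$ and $\partial_-^kv$, $k\geq0$. The right-hand sides of \eqref{eq:eom} are at least quadratic in the fields. All other derivatives can thus be eliminated recursively, and $\partial_\pm$ become commuting derivations of $\cA$.

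We give $\partial_+^ku$, $\partial_-^kv$, $\dd\sigma^+$ and $\dd\sigma^-$ the weights $(k+1,0)$, $(0,k+1)$, $(-1,0)$ and $(0,-1)$. A monomial of weight $(w_+,w_-)$ has \emph{spin} $w_+-w_-$ and \emph{order} $w_-$. The differential $\dd$ preserves the spin, and lowers neither the order nor the number of fields. Its order-preserving part is the differential of the PCM. Terms involving $E_n$ raise the order by at least $n-1$.

A \emph{current} of spin $s$ is a closed one-form $J=J_+\dd\sigma^++J_-\dd\sigma^-$ of spin $s$, with $J_\pm\in\cA$ free of constant terms. A \emph{charge} is a current modulo exact forms $\dd f$, $f\in\cA$. A \emph{higher-spin charge} is a non-zero charge with $|s|\geq2$, and its chirality is the sign of $s$. For example, $\Tr(L_+^{s+1})\,\dd\sigma^+$ has spin $s$ in the PCM.

When $E$ converges, consider any conserved current that depends smoothly on $L$ and finitely many of its derivatives near $L=0$. The spin components of its Taylor series are, up to constants, currents in our sense. Our non-existence statements thus apply to all such currents.

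Let $\cF(\g)$ be the space of differential polynomials in one $\g$-valued function, without constant term and modulo total derivatives. We write its elements as integrals. For $s\geq1$ we define the \emph{chiral part} of a charge as
\begin{equation}
\int J_+\big|_{v=0}\ \in\cF(\g).
\end{equation}
This is well defined because setting $v$ and its derivatives to zero is consistent with \eqref{eq:eom}. We write $\cQ_+(E)$ for the span of the chiral parts of all charges of positive spin. The space $\cQ_-(E)$ is defined in the same way from $J_-|_{u=0}$ for negative spin. Every statement about $\cQ_+$ has a mirror version for $\cQ_-$.

Taking $u,v\in\tf$ is also consistent with \eqref{eq:eom}, and sets $F=0$. We call the result the \emph{abelian theory} and denote its chiral parts by $\cQ_\pm^\tf(E)\subset\cF(\tf)$. Restriction maps $\cQ_\pm(E)$ into $\cQ_\pm^\tf(E)$.

\medskip
\noindent\textbf{Free fields} --- Let $\dd_0$ be the differential for the free equations $\partial_-u=\partial_+v=0$. Its complex is the tensor product of two one-variable complexes. The K\"unneth formula, applied weight by weight, gives two facts.
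\begin{itemize}
\item[(F1)] A $\dd_0$-closed one-form of positive spin without constant terms is $\dd_0$-exact if its chiral part vanishes. (The other possible obstruction, $\int J_-|_{u=0}$, vanishes because of the spin.)
\item[(F2)] Let $f_i$ depend on $u$ and $\bar f_i$ on $v$. If $\sum_if_i\bar f_i\,\dd\sigma^+\wedge\dd\sigma^-$ is $\dd_0$-exact, then $\sum_i\int f_i\otimes\int\bar f_i=0$.
\end{itemize}

\begin{lemma}\label{l:chiral}
In both the full and the abelian theory, a charge of positive spin is determined by its chiral part. Moreover $\cQ_+(E)\subset\cQ_+(0)$.
\end{lemma}

\begin{proof}
If the chiral part vanishes, we can subtract an exact form so that $J_+|_{v=0}=0$. The part of $J$ with the fewest fields is $\dd_0$-closed. By (F1) it equals $\dd_0f$, and we can take $f|_{v=0}=0$. Then $J-\dd f$ has the same properties and starts with more fields. Iterating shows that $J$ is exact.

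For any current of positive spin, a term of order $-1$ has the form $f\,\dd\sigma^-$ with $f$ independent of $v$. Closure gives $\partial_+f=0$, so $f=0$. The part of order zero is then a current of the PCM with the same chiral part. It has the form
\begin{equation}\label{eq:order0}
q\,\dd\sigma^++\langle Z,v\rangle\,\dd\sigma^-,
\end{equation}
where $q$ and $Z$ are differential polynomials in $u$ without constant terms.
\end{proof}

\noindent\textbf{Commuting invariants} --- The space $\cF(\tf)$ is a Lie algebra under the chiral boson bracket
\begin{equation}\label{eq:bracket}
\{Q,Q'\}=\int\Big\langle\frac{\delta Q}{\delta a},\partial_x\frac{\delta Q'}{\delta a}\Big\rangle,\qquad a(x)\in\tf .
\end{equation}
We identify $K\in I$ with $\int K$. Then $\{K,K'\}=0$ means that the one-form $\langle\nabla K,\dd\nabla K'\rangle$ on $\tf$ is closed, or equivalently that the two Hessians commute. For homogeneous $K$ we set
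\begin{equation}
\cC(K)=\{P\in I:\{P,K\}=0\}.
\end{equation}
This is a graded subspace containing $T$.

\subsection{Smirnov--Zamolodchikov deformations}\label{s:SZ}

Let $\cC$ and $\bar\cC$ be graded subspaces of $I$, each commutative and containing $T$. Choose homogeneous bases $K_i$ and $\bar K_j$ with $K_1=\bar K_1=T$, and put $s_i=\deg K_i-1$. We claim that
\begin{equation}\label{eq:Omega}
\langle\nabla K_j,\dd\nabla K_i\rangle=\dd\Omega_{ij},\qquad
\Omega_{ij}=\frac{s_i}{s_i+s_j}\langle\nabla K_i,\nabla K_j\rangle .
\end{equation}
On $\tf$ the left-hand side is closed, and contraction with the Euler vector field gives the potential. The identity extends to $\g$ because both sides are invariant and vanish along adjoint orbits. Note that $\Omega_{1j}=K_j$ and $\Omega_{ij}+\Omega_{ji}=\langle\nabla K_i,\nabla K_j\rangle$.

For $X=\sum_i\alpha_i\nabla K_i(U)$ put $\gamma_j=\sum_i\alpha_i\Omega_{ij}(U)$, and define $X'$ and $\gamma'$ from coefficients $\alpha'$ in the same way. For any variation of $U$ and $\alpha'$, equation \eqref{eq:Omega} gives
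\begin{equation}\label{eq:master}
\langle X,\delta X'\rangle=\sum_i\big(\alpha_i\,\delta\gamma_i'+\gamma_i\,\delta\alpha_i'\big).
\end{equation}
The same holds for barred quantities.

Now fix couplings $c=\sum c_{ij}K_i\otimes\bar K_j=\sum_nc_n$ with $c_n\in\cC_n\otimes\bar\cC_n$. For $U,V\in\g$ define one-forms by the linear system
\begin{equation}\label{eq:frames}
\begin{aligned}
e_i&=\delta_{i1}\,\dd\sigma^++\sum_jc_{ij}\bar J_j,&\qquad J_j&=\sum_ie_i\,\Omega_{ij}(U),\\
\bar e_j&=\delta_{j1}\,\dd\sigma^-+\sum_ic_{ij}J_i,&\qquad \bar J_j&=\sum_i\bar e_i\,\bar\Omega_{ij}(V).
\end{aligned}
\end{equation}
Iteration gives a unique solution in formal power series. We then set
\begin{equation}\label{eq:Ec}
A=\sum_ie_i\nabla K_i(U),\qquad B=\sum_j\bar e_j\nabla\bar K_j(V),\qquad
E_c=\sum_{i,j}c_{ij}\big(J_{i+}\bar J_{j-}+J_{i-}\bar J_{j+}\big).
\end{equation}
The map $(U,V)\mapsto(u,v)=(A_+,B_-)$ is the identity to leading order, and it commutes with $G\times G$ and with boosts. Expressed in terms of $u$ and $v$, the series $E_c$ is therefore an interaction of the type \eqref{eq:action}.

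\begin{proposition}\label{p:SZ}
In the model with interaction $E_c$, the forms $J_i$ and $\bar J_j$ are currents with chiral parts $K_i$ and $\bar K_j$. At fixed $u$ and $v$,
\begin{equation}\label{eq:flow}
\frac{\partial E_c}{\partial c_{ij}}=J_{i+}\bar J_{j-}-J_{i-}\bar J_{j+}=K_i(u)\bar K_j(v)+\text{terms of higher degree}.
\end{equation}
\end{proposition}

\begin{proof}
We vary $U$, $V$ and $c$. By \eqref{eq:master},
\begin{align*}
\langle A_-,\delta u\rangle+\langle B_+,\delta v\rangle
&=\sum_i(e_{i-}\delta J_{i+}+J_{i-}\delta e_{i+})+\sum_j(\bar e_{j+}\delta\bar J_{j-}+\bar J_{j+}\delta\bar e_{j-})\\
&=\delta E_c-\sum_{i,j}\delta c_{ij}\,(J_{i+}\bar J_{j-}-J_{i-}\bar J_{j+}).
\end{align*}
This shows that $A$ and $B$ agree with \eqref{eq:AB}, and proves the first equality in \eqref{eq:flow}. At $v=0$ we have $J_i=K_i(u)\dd\sigma^+$, and at $u=0$ we have $\bar J_j=\bar K_j(v)\dd\sigma^-$. Since these forms have definite spin, all their other terms contribute to \eqref{eq:flow} in higher degree.

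As $\nabla K_j(U)$ commutes with $A_\pm$, it is orthogonal to $F$. So \eqref{eq:dA} and \eqref{eq:master} give
\[
0=\langle\nabla K_j(U),\dd A\rangle=\dd J_j+\sum_{i,l}\Omega_{ji}\,c_{il}\,\dd\bar J_l .
\]
There is a similar equation for $\dd\bar J_j$. The matrix of this homogeneous linear system is the identity plus terms of positive degree. Hence $\dd J_j=\dd\bar J_j=0$.
\end{proof}

Equation \eqref{eq:flow} is the SZ flow equation, and $E_c=0$ at $c=0$. We call the interactions $E_c$, for all choices of $\cC$, $\bar\cC$ and $c$, the \emph{SZ deformations}. The \emph{$T\bar T$ family} consists of those with $c\propto T\otimes T$. It includes the PCM.

\medskip
\noindent\textit{Remark.} By \eqref{eq:flow}, the term of degree $n$ in $E_c$ is $c_n$ plus an expression in $c_2,\dots,c_{n-1}$. Suppose that $\cC=\bar\cC$ is spanned by the powers of $T$. Then the construction is invariant under $O(\g)\times O(\g)$, and $E_c$ runs through exactly the power series in $\nu_2$. In rank one, every interaction is thus an SZ deformation.

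\section{Local charges and the Cartan subalgebra}\label{s:cartan}

\subsection{Reduction to the abelian theory}

We first show that no charge is lost by restricting to $\tf$.

\begin{proposition}\label{p:restrict}
Every $Q\in\cQ_+(0)$ is invariant under $u(x)\mapsto\mathrm{Ad}_{h(x)}u(x)$ for all smooth $h:\mathbb R\to G$. If $Q|_\tf=0$, then $Q=0$.
\end{proposition}

\begin{proof}
We view $Q$ as a functional of compactly supported $u(x)$. For $t\in\mathbb R$ and $\xi\in\g$, let $\eta_{t,\xi}$ solve $\partial_x\eta=t[u,\eta]$, with $\eta=\xi$ to the left of the support. Define the variation $\delta_{t,\xi}u=[u,\eta_{t,\xi}]$.

In the PCM we have $\partial_-u=\frac12[u,v]$ and $\partial_+v=-\frac12[u,v]$. Integrating the conservation law for \eqref{eq:order0} over $x=\sigma^+$, with $v=\eta_{-1/2,\xi}$, gives $\delta_{-1/2,\xi}Q=0$.

Next we have
\[
(t-t')\,\delta_{t,\xi}\,\eta_{t',\zeta}=t'\big([\eta_{t,\xi},\eta_{t',\zeta}]-\eta_{t',[\xi,\zeta]}\big),
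\]
because both sides solve the same linear differential equation and vanish on the left. This yields the loop algebra relation (compare \cite{Dolan})
\[
(t-t')\,[\delta_{t,\xi},\delta_{t',\zeta}]=t\,\delta_{t,[\xi,\zeta]}-t'\,\delta_{t',[\xi,\zeta]} .
\]
Applying it to $Q$ at $t'=-\frac12$, we get
\[
t\,\delta_{t,[\xi,\zeta]}Q=-(t+\tfrac12)\,\delta_{-1/2,\zeta}\,\delta_{t,\xi}Q .
\]
Suppose $\delta_{t,\xi}Q$ vanishes to order $k$ at $t=-\frac12$ for all $\xi$ and $u$. Since $\g=[\g,\g]$, it then vanishes to order $k+1$. It is entire in $t$, so it vanishes identically. In other words,
\begin{equation}\label{eq:Y}
\int\langle Y,\eta_{t,\xi}\rangle\,\dd x=0\quad\text{for all }t,\xi,\qquad Y=\Big[\frac{\delta Q}{\delta u},u\Big].
\end{equation}

Suppose that the differential polynomial $Y$ is non-zero. Write $u=a+\epsilon w$ with $a\in\tf$ and $w\in\tf^\perp$, and let $\epsilon^mY_m$ be the leading term of $Y$. Take $a$ and $w$ supported in $[0,1]$, with $a(x)$ in an open Weyl chamber for $0<x<1$. Let $\xi\in\g^{\mathbb C}$ be a root vector, with $[a,\xi]=i\alpha(a)\xi$. Then \eqref{eq:Y} gives
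\[
\int_0^1\langle Y_m,\xi\rangle\,e^{it\varphi(x)}\,\dd x=0,\qquad\varphi(x)=\int_0^x\alpha(a).
\]
As $\varphi$ is strictly monotonic, uniqueness of the Fourier transform gives $\langle Y_m,\xi\rangle=0$. Hence $Y_m\in\tf$. But $Y$ is orthogonal to every $\nabla K(u)$, so $Y_m$ is orthogonal to every $\nabla K(a)$, and these span $\tf$. So $Y_m$ vanishes on an open set of jets, which is a contradiction.

Thus $Y=0$. This is the infinitesimal form of the claimed invariance, and every $h$ can be deformed to the identity. It also shows that $\delta Q/\delta u$ lies in $\tf$ when $u$ is $\tf$-valued and regular. There it equals the variational derivative of $Q|_\tf$. Near a point where it is regular, any $u$ has the form $\mathrm{Ad}_ha$ with $a\in\tf$. By invariance, $Q|_\tf=0$ therefore implies $\delta Q/\delta u=0$, and so $Q=0$.
\end{proof}

\subsection{Comparing two interactions}

\begin{lemma}\label{l:obstruction}
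Let $\sum_iR_i(u)\bar R_i(v)$ be the term of lowest degree in $E-E'$, with the $\bar R_i$ linearly independent. If $Q\in\cQ_+^\tf(E)\cap\cQ_+^\tf(E')$, then $\{Q,R_i\}=0$ for all $i$.
\end{lemma}

\begin{proof}
Let $n$ be the degree of this term, and let $\dd$ and $\dd'$ be the differentials of the two abelian theories. Both have order-preserving part $\dd_0$, and $\dd-\dd'$ raises the order by at least $n-1$.

We may take $Q=\int q$ of definite spin, and currents $J,J'$ with $J_+|_{v=0}=J'_+|_{v=0}=q$. In the abelian theory, closure of \eqref{eq:order0} forces $Z=0$. So both currents equal $q\,\dd\sigma^+$ up to terms of positive order. Moreover
\[
\dd'(J-J')=-(\dd-\dd')J
\]
has order at least $n-1$. If the lowest part of $J-J'$ has order less than $n-1$, it is $\dd_0$-closed. By (F1) it equals $\dd_0f$, and we remove it by adding $\dd'f$ to $J'$. After finitely many steps $J-J'$ has order at least $n-1$.

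The part of $(\dd-\dd')J$ of order $n-1$ is then $\dd_0$-exact. By \eqref{eq:eom} it equals
\[
\sum_i(\delta_iq)\,\bar R_i(v)\,\dd\sigma^-\wedge\dd\sigma^+,
\]
where $\delta_iq$ is the variation of $q$ under $\delta_iu=\partial_+\nabla R_i(u)$. By (F2), $\sum_i\{Q,R_i\}\otimes\int\bar R_i=0$.
\end{proof}

\subsection{The commutant of a higher invariant}

Lemma \ref{l:obstruction} leads us to the conservation laws of the flow $\partial_ta=\partial_x\nabla K(a)$. Systems of this type can have conservation laws that contain derivatives. We show that, for a Weyl invariant $K$ of degree at least three, none of these is polynomial.

\begin{proposition}\label{p:rigid}
Let $0\neq K\in I_p$ with $p\geq3$. If $Q\in\cF(\tf)$ and $\{Q,K\}=0$, then $Q=\int P(a)$ for a polynomial $P$ on $\tf$.
\end{proposition}

The idea is that a charge with derivatives would single out an eigenspace of $\Hess K$ that is tangent to a family of spheres. On each sphere the charge defines a finite measure, and homogeneity gives a diffeomorphism that changes its total mass.

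\begin{proof}
The flow is homogeneous in the number of fields and in the number of derivatives. We may therefore suppose that $Q\neq0$ has exactly $n$ fields and $d\geq1$ derivatives, and derive a contradiction. Write $H=\Hess K$ and $\Gamma(\xi,\eta)=(\partial_\xi H)\eta$. The tensor $\langle\Gamma(\xi,\eta),\zeta\rangle$ is totally symmetric.

\smallskip
\noindent\emph{Step 1: symbols.} For constant $a$, substitute $a+\sum_{i=1}^l\epsilon_i\xi_ie^{k_ix}$ into a density of $Q$. Take the coefficient of $\epsilon_1\cdots\epsilon_l$ on the hyperplane $\sum k_i=0$, and call it $M_l(a;k)(\xi_1,\dots,\xi_l)$. This symbol does not depend on the choice of density. It is symmetric under permutations of the pairs $(k_i,\xi_i)$, and it is a homogeneous polynomial of degree $d$ in $k$ and $n-l$ in $a$. By construction,
\begin{equation}\label{eq:soft}
M_{l+1}(a;0,k)(\eta,\xi_1,\dots,\xi_l)=\partial_\eta M_l(a;k)(\xi_1,\dots,\xi_l).
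\end{equation}
A density with $n$ fields is a total derivative exactly when its $n$-th symbol vanishes on the hyperplane, so $M_n\neq0$. Also $M_1=0$, because $d\geq1$. Let $M=M_m$ be the first non-zero symbol, so that $m\geq2$.

The $m$-th symbol of $\{Q,K\}=0$, evaluated on eigenvectors $H\xi_i=\mu_i\xi_i$, reads
\[
\Big(\sum_ik_i\mu_i\Big)M(\xi_1,\dots,\xi_m)=0 .
\]
Hence
\begin{equation}\label{eq:block}
M(\xi_1,\dots,\xi_m)=0\quad\text{unless}\quad\mu_1=\dots=\mu_m .
\end{equation}
The next symbol, with arguments labelled $0,\dots,m$, reads
\begin{equation}\label{eq:next}
\Big(\sum_ik_i\mu_i\Big)M_{m+1}(\xi_0,\dots,\xi_m)+\sum_{i<l}(k_i+k_l)\,M(k_i+k_l,\dots)\big(\Gamma(\xi_i,\xi_l),\dots\big)=0 .
\end{equation}
The dots in the second term stand for the remaining $m-1$ arguments.

We work on a small open set of $\tf$ where the eigenvalues of $H$ have constant multiplicities. By \eqref{eq:block} we can choose this set, an eigenvalue $\mu$ with eigenspace $D$ of dimension $j$, and a real $k$, such that
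\[
N(a)=\big\|M(a;k)|_{D(a)}\big\|^2>0 .
\]

\smallskip
\noindent\emph{Step 2: $\mu$ is constant along $D$.} Let $\xi,\xi'$ be sections of $D$. Differentiating $H\xi=\mu\xi$ gives
\begin{equation}\label{eq:Gamma}
\langle\Gamma(\eta,\xi),\xi'\rangle=(\partial_\eta\mu)\langle\xi,\xi'\rangle\qquad\text{for all }\eta\in\tf .
\end{equation}
If $j\geq2$, symmetry in $\eta$ and $\xi$ gives $\partial_\eta\mu=0$ for $\eta\in D$.

Now let $j=1$, and suppose that $\partial_\xi\mu\neq0$ at some point. Put all $\xi_i=\xi$ in \eqref{eq:next}. The first term vanishes. By \eqref{eq:block} and \eqref{eq:Gamma}, the rest says that the scalar functional with $m$ fields and symbol $M(\xi,\dots,\xi)$ is conserved by $\partial_t\phi=\phi\,\partial_x\phi$. Its variational derivative $\psi\neq0$ is then annihilated by $\partial_t-\phi\,\partial_x$. With $\phi_l=\partial_x^l\phi$, this derivation acts as
\[
\phi_0\mapsto0,\qquad\phi_1\mapsto\phi_1^2,\qquad
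\phi_l\mapsto(l+1)\phi_1\phi_l+(\text{terms in }\phi_2,\dots,\phi_{l-1})\quad(l\geq2).
\]
Every monomial of $\psi$ contains a derivative. So each monomial of highest degree in $\phi_1$ produces $\phi_1$ times a positive multiple of itself, and no other term can cancel it. This is a contradiction.

\smallskip
\noindent\emph{Step 3: $D$ is tangent to spheres.} Let $H\eta=\mu'\eta$ with $\mu'\neq\mu$. Differentiating $H\xi=\mu\xi$ along $\xi'$ and using \eqref{eq:Gamma}, we find
\begin{equation}\label{eq:kappa}
(\partial_{\xi'}\xi)^\perp=\langle\xi,\xi'\rangle\,\kappa,\qquad
\kappa\in D^\perp,\qquad\langle\kappa,\eta\rangle=\frac{\partial_\eta\mu}{\mu-\mu'} .
\end{equation}
So $D$ is integrable, and $\kappa$ is the mean curvature vector of its leaves. Put $y=\nabla K-\mu a$ and $\rho=K-\langle y,a\rangle-\frac12\mu|a|^2$. Then
\[
\dd y=(H-\mu)\,\dd a-a\,\dd\mu,\qquad
\tfrac12|a|^2\,\dd\mu+\langle a,\dd y\rangle+\dd\rho=0 .
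\]
By Step 2, $\mu$, $y$ and $\rho$ are constant on leaves. In a foliation chart they depend only on the $r-j$ transverse coordinates $\theta$. The points $a$ of a fixed leaf thus satisfy the $r-j$ equations
\[
\tfrac12|a|^2\,\partial_\theta\mu+\langle a,\partial_\theta y\rangle+\partial_\theta\rho=0,
\]
whose coefficients are constant on that leaf. The gradients of these equations are $(H-\mu)\partial_\theta a$, and they span $D^\perp$. Each leaf is therefore an open part of a round $j$-sphere if $\dd\mu\neq0$, and of an affine subspace if $\dd\mu=0$.

Suppose that $\mu$ vanishes on an open set. Through each point $a$ of this set there is a line on which $\nabla K=y$ is constant near $a$, and hence everywhere, as $K$ is a polynomial. The roots span $\tf^*$, so the line meets a reflecting hyperplane $\ker\alpha$. By $W$-invariance, $\nabla K$ maps this hyperplane to itself. Hence $\alpha(\nabla K(a))=0$. It follows that $\prod_\alpha\alpha(\nabla K)$ vanishes identically, and so does one of its factors. Since $W$ acts irreducibly on $\tf$, we get $\nabla K=0$, which is false.

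We may thus assume $\mu\neq0$. Euler's identity $\partial_a\mu=(p-2)\mu$ gives $\dd\mu\neq0$, and the leaves are open parts of spheres.

\smallskip
\noindent\emph{Step 4: the transverse derivative of $N$.} In \eqref{eq:next} take $\xi_1,\dots,\xi_m\in D$ and $\xi_0=\eta$ as in Step 3, and expand to first order in $k_0$. There are three contributions.
\begin{itemize}
\item By \eqref{eq:soft}, the first term gives $k_0(\mu'-\mu)\,\partial_\eta M$.
\item The pairs $(i,l)$ with $i\geq1$ give zero by \eqref{eq:block} if $m\geq3$. If $m=2$ the only such pair is $O(k_0^{d+1})$.
\item By \eqref{eq:block} and \eqref{eq:Gamma}, the pairs $(0,l)$ give $\partial_\eta\mu$ times
\[
\sum_{l=1}^m(k_0+k_l)\,M(k_1,\dots,k_l+k_0,\dots,k_m)=(m-1+d)\,k_0M+O(k_0^2).
\]
Here we extended $M$ to a homogeneous polynomial off the hyperplane, and used $\sum_{l\geq1}k_l=-k_0$ and Euler's identity in $k$.
\end{itemize}
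With $\ell=m+d-1$ we obtain $(\partial_\eta M)|_D=\ell\langle\kappa,\eta\rangle M|_D$. By \eqref{eq:block}, the first variation of the subspace $D$ does not contribute to the derivative of $N$. Therefore
\begin{equation}\label{eq:transverse}
\partial_\eta N=2\ell\langle\kappa,\eta\rangle N\qquad\text{for all }\eta\in D^\perp .
\end{equation}

\smallskip
\noindent\emph{Step 5: scaling.} Let $S$ be the full sphere containing a leaf, and let $a^\parallel$ be the tangential part of the position vector on $S$. Its divergence is $\mathrm{div}_S\,a^\parallel=j(1+\langle\kappa,a\rangle)$. The function $N$ is homogeneous of degree $2(n-m)$. Euler's identity and \eqref{eq:transverse} thus give, on the leaf,
\begin{equation}\label{eq:sphere}
\partial_{a^\parallel}N+\frac{2\ell}{j}\,(\mathrm{div}_S\,a^\parallel)\,N=2(n+d-1)\,N .
\end{equation}
The formula $N(a)=\|M(a;k)|_{T_aS}\|^2$ extends $N$ to a real-analytic function on $S$. So \eqref{eq:sphere} holds on all of $S$. It says that pulling back by the time-$t$ flow of $a^\parallel$ multiplies the finite non-zero measure $N^{j/(2\ell)}\,\mathrm{vol}_S$ by $e^{j(n+d-1)t/\ell}$. A diffeomorphism of $S$ preserves total mass, and $n+d-1>0$. This is the required contradiction.
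\end{proof}

\begin{corollary}\label{c:transitive}
Let $0\neq K\in I_p$ with $p\geq3$. Then $\cC(K)$ is commutative, and $\cC(P)=\cC(K)$ for every non-zero homogeneous $P\in\cC(K)$ of degree at least three.
\end{corollary}

\begin{proof}
For $P,P'\in\cC(K)$, the bracket $\{P,P'\}$ commutes with $K$ by the Jacobi identity. It contains exactly one derivative, so it vanishes by Proposition \ref{p:rigid}. This gives $\cC(K)\subset\cC(P)$, and exchanging $K$ and $P$ gives equality.
\end{proof}

\section{Models with higher-spin charges}\label{s:class}

\subsection{The classification}

Recall from Lemma \ref{l:chiral} that $\cQ_\pm(E)$ describe the charges of non-zero spin faithfully.

\begin{theorem}\label{t:main}
Let $\g$ be compact and simple, and let $E$ be any interaction of the form \eqref{eq:action}.
\begin{itemize}
\item[(i)] If $E$ is in the $T\bar T$ family, then $\cQ_\pm(E)=\cQ_\pm(0)$.
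\item[(ii)] For every other $E$, the spaces $\cQ_+(E)$ and $\cQ_-(E)$ are commutative subspaces of $I$. In particular, no chiral part contains derivatives.
\item[(iii)] The model has a higher-spin charge of each chirality if and only if $E$ is an SZ deformation. If $E$ is parity invariant, this is equivalent to having at least one higher-spin charge.
\item[(iv)] Let $E$ be an SZ deformation outside the $T\bar T$ family. Let $K$ and $\bar K$ be the chiral parts of any two higher-spin charges, of positive and negative chirality respectively. Then $\cQ_+(E)=\cC(K)$ and $\cQ_-(E)=\cC(\bar K)$, and all charges of non-zero spin are in involution.
\end{itemize}
\end{theorem}

\begin{proof}
(i) This is the change of coordinates of \cite{DGM,CNT}. For $c\propto T\otimes T$ we have $A=Ue_1$ and $B=V\bar e_1$. The forms $e_1,\bar e_1$ are a basis of one-forms, and they are closed by Proposition \ref{p:SZ}. The dual derivations $D_\pm$ therefore commute, and \eqref{eq:dA} becomes $D_-U=\frac12[U,V]=-D_+V$. Substituting $(U,V,D_\pm,e_1,\bar e_1)$ for $(u,v,\partial_\pm,\dd\sigma^+,\dd\sigma^-)$ turns a PCM current \eqref{eq:order0} into a current with the same chiral part. The reverse inclusion is in Lemma \ref{l:chiral}.

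(ii) Let $E'$ be the member of the $T\bar T$ family that agrees with $E$ in degree two. The lowest term $\sum_iR_i\otimes\bar R_i$ of $E-E'$ has degree at least three, and we may assume $R_1\neq0$. Let $Q\in\cQ_+(E)$. By Lemma \ref{l:chiral} and (i), also $Q\in\cQ_+(E')$. Lemma \ref{l:obstruction} gives $\{Q|_\tf,R_1\}=0$, and Proposition \ref{p:rigid} gives $Q|_\tf=\int P$.

By Proposition \ref{p:restrict}, $Q$ is $G$-invariant. So $P$ is $W$-invariant and belongs to $\cC(R_1)$. Now $P(u)\dd\sigma^+$ is a current of the PCM, so $Q-\int P(u)$ lies in $\cQ_+(0)$. It vanishes on $\tf$, and hence it vanishes by Proposition \ref{p:restrict}. Thus $\cQ_+(E)\subset\cC(R_1)$, which is commutative by Corollary \ref{c:transitive}.

(iii) SZ deformations have higher-spin charges of both chiralities by (i) and Proposition \ref{p:SZ}. Conversely, suppose that $E$ has such charges and is not in the $T\bar T$ family. By (ii) there are non-zero homogeneous invariants of degree at least three with
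\begin{equation}\label{eq:hyp}
K\in\cQ_+^\tf(E),\qquad\bar K\in\cQ_-^\tf(E).
\end{equation}
The rest of the argument uses only \eqref{eq:hyp}. By Corollary \ref{c:transitive}, we may take $\cC=\cC(K)$ and $\bar\cC=\cC(\bar K)$ in section \ref{s:SZ}.

Suppose that $c=c_2+\dots+c_{n-1}$ has been chosen so that $E-E_c$ has no terms of degree less than $n$. Let $R$ be its term of degree $n$. Both $K$ and $\bar K$ are chiral parts of charges for $E_c$, by Proposition \ref{p:SZ}. Lemma \ref{l:obstruction} and its mirror version give
\[
R\in(\cC_n\otimes I_n)\cap(I_n\otimes\bar\cC_n)=\cC_n\otimes\bar\cC_n .
\]
We may therefore set $c_n=R$. By \eqref{eq:flow}, the new difference has no terms of degree less than $n+1$. By induction, $E=E_c$.

If $E$ is parity invariant, exchanging $u\leftrightarrow v$ and $\sigma^+\leftrightarrow\sigma^-$ preserves \eqref{eq:eom} and reverses the spin. So one higher-spin charge provides the other.

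(iv) We have just shown that $E=E_c$ with $\cC=\cC(K)$ and $\bar\cC=\cC(\bar K)$. Proposition \ref{p:SZ} gives $\cC(K)\subset\cQ_+(E)$, and (ii) gives the reverse inclusion. The same holds for $\cQ_-(E)$. So the currents $J_i$ and $\bar J_j$ represent a basis of the charges of non-zero spin. Their involution is proved in the next subsection.
\end{proof}

\subsection{Involution of charges}

The map $(u,v)\mapsto(A_\sigma,B_\sigma)$ is formally invertible and commutes with $G\times G$. Any density
\[
f=\sum_ip_iJ_{i\sigma}+\sum_j\bar p_j\bar J_{j\sigma},
\]
with constant $p_i$ and $\bar p_j$, is thus a function of $A_\sigma$ and $B_\sigma$ that is invariant under separate conjugations. Let $X$ and $\bar X$ be its gradients with respect to these two variables. We use primes for a second density of the same kind.

Consider the bracket of $\int f$ and $\int f'$ in the current algebra of $\Pi=A_\sigma-B_\sigma$ and $L_\sigma=A_\sigma+B_\sigma$ \cite[\S4.2]{Driezen}. Each ultralocal term pairs $A_\sigma$ or $B_\sigma$ with the commutator of two gradients. The elements $A_\sigma,X,X'$ commute with each other, and so do $B_\sigma,\bar X,\bar X'$. Two of the three factors in each term belong to the same set, so these terms vanish. The non-ultralocal term leaves
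\begin{equation}\label{eq:PB}
\Big\{\int f,\int f'\Big\}\propto\int\dd\sigma\,\big(\langle X,\partial_\sigma X'\rangle-\langle\bar X,\partial_\sigma\bar X'\rangle\big).
\end{equation}

To find the gradients, solve
\begin{equation}\label{eq:alpha}
\alpha_i+\sum_jc_{ij}\bar\gamma_j=p_i,\qquad\bar\alpha_j+\sum_ic_{ij}\gamma_i=\bar p_j
\end{equation}
by iteration, with $\gamma$ and $\bar\gamma$ defined as before \eqref{eq:master}. Then \eqref{eq:master} and \eqref{eq:frames} give
\[
\Big\langle\sum_i\alpha_i\nabla K_i,\delta A_\sigma\Big\rangle+\Big\langle\sum_j\bar\alpha_j\nabla\bar K_j,\delta B_\sigma\Big\rangle=\delta f .
\]
So $X=\sum_i\alpha_i\nabla K_i$ and $\bar X=\sum_j\bar\alpha_j\nabla\bar K_j$. By \eqref{eq:master} and \eqref{eq:alpha}, the integrand of \eqref{eq:PB} equals $\partial_\sigma\big(\sum_ip_i\gamma_i'-\sum_j\bar p_j\bar\gamma_j'\big)$. This completes the proof of Theorem \ref{t:main}.

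\section{Examples}\label{s:examples}

\subsection{Strong integrability without higher-spin charges}

\begin{corollary}\label{c:nogo}
For every compact simple $\g$ of rank at least two, there is a polynomial interaction $E$ whose model has no higher-spin charge.
\end{corollary}

\begin{proof}
Choose a homogeneous invariant $K$ of degree greater than four that is not a function of $T$, and set
\[
E=\lambda\,T(u)^2T(v)^2+\lambda'K(u)K(v),\qquad\lambda\lambda'\neq0 .
\]
A Hessian commutes with $\Hess T^2=2T+2a\otimes a$ exactly when $a$ is one of its eigenvectors. For a homogeneous polynomial this means that its gradient is radial. So $\cC(T^2)$ is spanned by the powers of $T$.

The proof of Theorem \ref{t:main}(ii) gives $\cQ_\pm(E)\subset\cC(T^2)$. If there were a higher-spin charge, the proof of (iii) would give $E=E_c$ with $\cC=\bar\cC=\cC(T^2)$. Then $E$ would be a function of $\nu_2$, which it is not.
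\end{proof}

\noindent\textit{Remark.} This addresses the question raised in \cite{Driezen}. On the line, rescaling $\sigma$ leaves the monodromy unchanged and rescales every charge of non-zero spin. So these charges are not functions of the monodromy. Corollary \ref{c:nogo} shows more: their existence does not follow from the zero-curvature equation, the Lax matrix and the Maillet bracket taken together, since these are shared by models without any such charge.

\subsection{The interactions $\lambda\nu_n$}

For a single product of invariants there is a simple test.

\begin{proposition}\label{p:test}
Let $E=\lambda K(u)K(v)$ with $\lambda\neq0$, $0\neq K\in I_p$ and $p\geq3$, and suppose that the model has a higher-spin charge. Let $0\neq e\in\tf$ satisfy $\nabla K(e)=\mu_0e$ with $\mu_0\neq0$. Then every eigenvalue of $\Hess K(e)$ on the orthogonal complement of $e$ in $\tf$ has the form $t\mu_0$ with $t\in\{0,1,-1\}$.
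\end{proposition}

\begin{proof}
By parity we may assume that the charge has positive spin. By the proof of Theorem \ref{t:main}(ii), its chiral part $Q$ lies in $\cC(K)$. So $Q$ is also a chiral part for $E_c$ with $c=\lambda K\otimes K$.

Put $\Omega=\frac12|\nabla K|^2$ and $\omega=\lambda^2\Omega(U)\Omega(V)$. Solving \eqref{eq:frames} gives
\[
E_c=\lambda K(U)K(V)\frac{1+\omega}{(1-\omega)^2},\qquad
u=U+\frac{\lambda^2\Omega(V)K(U)}{1-\omega}\nabla K(U),
\]
and a similar formula for $v$. Hence $K(u)=K(U)(1+2\omega)+O(\lambda^4)$, and
\[
E-E_c=\lambda^3\,(K\Omega)(u)\,(K\Omega)(v)+\text{terms of higher degree}.
\]
By Lemma \ref{l:obstruction} and Corollary \ref{c:transitive}, $K\Omega\in\cC(Q)=\cC(K)$.

Rescale so that $|e|=1$ and $K(e)=1$. Take orthonormal coordinates $x$ along $e$ and $y_i$ along the other eigenvectors. Up to terms cubic in $y$,
\[
K=x^p+\tfrac p2\,x^{p-2}\sum_it_iy_i^2,\qquad
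\frac{2}{p^2}K\Omega=x^q+\tfrac12\,x^{q-2}\sum_iw_iy_i^2,
\]
where $q=3p-2$ and $w_i=t_i(3p-4+2t_i)$. At $x=1$ and to first order in $y$, the $(x,y_i)$ entry of the commutator of the two Hessians is
\[
p\,\big[(q-2)w_i(p-1-t_i)-(p-2)t_i\big(q(q-1)-w_i\big)\big]\,y_i=-4p(p-1)\,t_i(t_i^2-1)\,y_i .
\]
This must vanish.
\end{proof}

\begin{corollary}\label{c:suN}
Let $\g=\mathfrak{su}(N)$ and $E=\lambda\nu_n$, with traces in the defining representation, $\lambda\neq0$ and $N,n\geq3$. The model has a higher-spin charge if and only if $(N,n)=(3,4)$ or $(N,n)=(4,3)$. In both cases it has infinitely many.
\end{corollary}

\begin{proof}
Here $K=\sum_ia_i^n$ on the hyperplane $\sum_ia_i=0$. Take $e=(N-1,-1,\dots,-1)$ and the eigenvector $(0,1,-1,0,\dots,0)$. Then
\[
|t|=\frac{(n-1)N}{(N-1)^{n-1}+(-1)^n}\neq0 .
\]
For $n=3$ this is $2/(N-2)$, and for $n=4$ it is $3/(N^2-3N+3)$. For $n\geq5$ it is less than one, because $(N-1)^{n-1}-1>(n-1)N$. So $|t|=1$ only in the two stated cases.

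For $(N,n)=(3,4)$ we have $\nu_4\propto\nu_2^2$, and the remark in section \ref{s:SZ} applies. For $(N,n)=(4,3)$ the cubic invariant is the Pfaffian of $\mathfrak{so}(6)\cong\mathfrak{su}(4)$, which is covered by Proposition \ref{p:pf} below.
\end{proof}

The test also excludes $E=\lambda\nu_n$ with even $n\geq4$ for the simple orthogonal and symplectic algebras of rank at least two, with traces in the defining representation. There $K=\sum_{i=1}^ra_i^n$, and $e=(1,1,0,\dots,0)$ gives $t=n-1$.

\subsection{Pfaffian interactions}

In standard orthonormal coordinates on $\tf$, let $K=(a_1\cdots a_r)^m$. This is an invariant of $\mathfrak{so}(2r)$, $r\geq3$, for every $m\geq1$. For even $m$ it is also an invariant of $\mathfrak{so}(2r+1)$ and $\mathfrak{sp}(r)$, $r\geq2$. Take $E=\lambda K(u)K(v)$ with $\lambda\neq0$, and define for $u,v\in\tf$
\[
b_i=\frac{\partial E}{\partial v_i},\qquad
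\Delta(w)=\prod_{i=1}^r\frac{1-wu_i^2}{1-wb_i^2},\qquad h=2r-\frac2m .
\]
We write $[w^l]$ for the coefficient of $w^l$. The Taylor coefficients of any power of $\Delta$ are $W\times W$-invariant polynomials in $u$ and $v$. They therefore extend uniquely to invariant polynomials on $\g\times\g$.

\begin{proposition}\label{p:pf}
These models are SZ deformations. For every odd $s\geq1$ they have a non-zero charge of spin $s$, with the polynomial current
\begin{equation}\label{eq:pf}
J_+=[w^{(s+1)/2}]\,\Delta^{s/h},\qquad J_-=-mE\,[w^{(s-1)/2}]\,\Delta^{s/h}.
\end{equation}
\end{proposition}

\begin{proof}
We start in the abelian theory and put $\Phi=mE$. Each of the $2r$ fields $\phi\in\{u_i,b_i\}$ satisfies $\partial_-\phi=\partial_+(\Phi/\phi)$. Introduce a variable $\zeta$ and the divergence-free vector field
\[
\mathcal D=\partial_-+\frac{\Phi}{\zeta^2}\,\partial_++\frac{\partial_+\Phi}{\zeta}\,\partial_\zeta .
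\]
Direct differentiation gives
\[
\mathcal D\log(\zeta^2-\phi^2)=\frac{\Phi}{\zeta^2}\,\partial_+\log\phi^2,\qquad
\mathcal D\log\zeta=\frac{\Phi}{\zeta^2}\,\partial_+\log|\Phi| .
\]
Since $b_i=\Phi/v_i$, the product $|\Phi|^h\prod_iu_i^2/b_i^2$ is constant. So $\mathcal D$ annihilates $\zeta^h\Delta(\zeta^{-2})$, and hence also the Laurent series $\Lambda=\zeta^s\Delta(\zeta^{-2})^{s/h}$. In divergence form,
\[
\partial_-\Lambda+\partial_+\big(\zeta^{-2}\Phi\Lambda\big)+\partial_\zeta\big(\zeta^{-1}\Lambda\,\partial_+\Phi\big)=0 .
\]
The coefficient of $\zeta^{-1}$ is $\partial_-J_+=\partial_+J_-$.

The chiral part is $P_s=[w^{(s+1)/2}]\prod_i(1-wu_i^2)^{s/h}$. It could vanish identically only if $s/h$ were an integer with $rs/h<(s+1)/2$. This is impossible, because $rs/h$ would be an integer greater than $s/2$.

It remains to pass to the full theory. Lemma \ref{l:obstruction} with $E'=0$ gives $P_s\in\cC(K)$. The invariant $P_3$ and its parity image satisfy \eqref{eq:hyp}. Hence $E=E_c$ with $\cC=\bar\cC=\cC(P_3)=\cC(K)$. Proposition \ref{p:SZ} now provides a $G\times G$-invariant current without derivatives whose chiral part is $P_s$. On $\tf$ it differs from \eqref{eq:pf} by an exact form, by Lemma \ref{l:chiral}. In the abelian theory every term of an exact form contains a derivative, so the two currents coincide.
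\end{proof}

\section{Concluding remarks}\label{s:concl}

The Lax structure of the PCM survives every interaction $E_n\in I_n\otimes I_n$. Higher-spin charges of both chiralities survive only when the free couplings are restricted to $\cC_n\otimes\bar\cC_n$ for commutative families $\cC$ and $\bar\cC$. The two conditions agree in rank one and differ in every higher rank. This explains the pattern of the results of \cite{BFGT}, where currents were found for arbitrary functions of $\nu_2$, while the cubic current of $\mathfrak{su}(3)$ was found along an SZ flow.

There are several questions that we have not settled.
\begin{itemize}
\item Theorem \ref{t:main}(ii) applies to interactions that violate parity. We have not decided whether such a model can have higher-spin charges of only one chirality.
\item We assumed that $E$ and the currents can be expanded around the vacuum, and that the currents depend on $g$ only through $L$. This excludes root-$T\bar T$ interactions. It also excludes the charges obtained by diagonalising the Lax connection at its poles, whose densities are singular at the vacuum and which have Lorentz spin zero.
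\item Our analysis is classical. The models of Corollary \ref{c:nogo} have a classical Yangian symmetry \cite{Yangian}, but lack the local charges used in the factorisation argument of \cite{Parke}. It would be interesting to see how this shows up in their scattering.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Driezen} S.~Driezen, \emph{Modave Lectures on Classical Integrability in $2d$ Field Theories}, arXiv:2112.14628.
\bibitem{Parke} S.~Parke, \emph{Absence of particle production and factorization of the $S$-matrix in $1+1$ dimensional models}, Nucl.\ Phys.\ B \textbf{174} (1980) 166.
\bibitem{FS} C.~Ferko and L.~Smith, \emph{An Infinite Family of Integrable Sigma Models Using Auxiliary Fields}, arXiv:2405.05899.
\bibitem{BFST} D.~Bielli, C.~Ferko, L.~Smith and G.~Tartaglino-Mazzucchelli, \emph{Integrable Higher-Spin Deformations of Sigma Models from Auxiliary Fields}, arXiv:2407.16338.
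\bibitem{BFGT} D.~Bielli, C.~Ferko, M.~Galli and G.~Tartaglino-Mazzucchelli, \emph{Higher-Spin Currents and Flows in Auxiliary Field Sigma Models}, arXiv:2504.17294.
\bibitem{SZ} F.~A.~Smirnov and A.~B.~Zamolodchikov, \emph{On space of integrable quantum field theories}, arXiv:1608.05499.
\bibitem{EHMM} J.~M.~Evans, M.~Hassan, N.~J.~MacKay and A.~J.~Mountain, \emph{Local conserved charges in principal chiral models}, arXiv:hep-th/9902008.
\bibitem{LMV} S.~Lacroix, M.~Magro and B.~Vicedo, \emph{Local charges in involution and hierarchies in integrable sigma-models}, arXiv:1703.01951.
\bibitem{RS} V.~Rosenhaus and M.~Smolkin, \emph{Integrability and Renormalization under $T\bar T$}, arXiv:1909.02640.
\bibitem{Yangian} D.~Bielli, C.~Ferko, M.~Galli and G.~Tartaglino-Mazzucchelli, \emph{The classical Yangian symmetry of Auxiliary Field Sigma Models}, arXiv:2605.18213.
\bibitem{lambda} C.~Ferko, C.~Luke Martin and P.~Sharma, \emph{Auxiliary Field Deformations of the Lambda Model}, arXiv:2609.18831.
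\bibitem{Emodel} N.~Baglioni, B.~Hoare and P.~Shah, \emph{The first-order $\mathcal E$-model for auxiliary field sigma models}, arXiv:2612.07948.
\bibitem{metric} N.~Baglioni, D.~Bielli, P.~Shah and G.~Tartaglino-Mazzucchelli, \emph{Integrable auxiliary field sigma models and the metric approach to $T\bar T$-like deformations}, arXiv:2610.13501.
\bibitem{LM} B.~Le Floch and M.~Mezei, \emph{KdV charges in $T\bar T$ theories and new models with super-Hagedorn behavior}, arXiv:1907.02516.
\bibitem{DGM} S.~Dubovsky, V.~Gorbenko and M.~Mirbabayi, \emph{Asymptotic fragility, near $AdS_2$ holography and $T\bar T$}, arXiv:1706.06604.
\bibitem{CNT} R.~Conti, S.~Negro and R.~Tateo, \emph{The $T\bar T$ perturbation and its geometric interpretation}, arXiv:1809.09593; \emph{Conserved currents and $T\bar T_s$ irrelevant deformations of 2D integrable field theories}, arXiv:1904.09141.
\bibitem{Dolan} L.~Dolan, \emph{Kac--Moody algebra is hidden symmetry of chiral models}, Phys.\ Rev.\ Lett.\ \textbf{47} (1981) 1371.
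\bibitem{GD} I.~M.~Gelfand and L.~A.~Dickey, \emph{Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations}, Russian Math.\ Surveys \textbf{30}:5 (1975) 77.
\bibitem{Besse} A.~L.~Besse, \emph{Einstein Manifolds}, Springer, 1987.
\bibitem{Pavlov} M.~V.~Pavlov, \emph{Algebro-geometric approach in the theory of integrable hydrodynamic type systems}, Commun.\ Math.\ Phys.\ \textbf{272} (2007) 469.
\end{thebibliography}

\end{document}
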